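\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Weighted Voting and the Generic Existence of a Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A voting rule without a veto can sustain an unbeatable policy, in a way that
survives perturbation of voters' preferences, only if there are few enough
policy dimensions. Saari (1997) found the critical dimension for rules that
give each voter one vote. This paper determines it for every weighted voting
rule, up to an additive error of nine that does not depend on the number of
voters, the weights, or the quota. For weighted majority rule, and for
Euclidean preferences at any quota, the error is at most one. To find the
exact dimension is NP-hard. Existence of a core is proved by means of totally
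nonnegative matrices, and nonexistence by means of the Borsuk--Ulam theorem.
\end{abstract}

\maketitle

\section{Introduction}

The simplest notion of a settled outcome in politics is a policy that no
winning coalition wishes to replace. Such policies make up the \emph{core} of
a voting rule. When policies lie on a line and preferences are single-peaked,
the median voter's favorite policy is in the core of majority rule. When
policies have two or more dimensions, Plott (1967) showed that a majority
core requires a symmetry among voters' preferences that an arbitrarily small
perturbation can destroy.

Other rules do better. A supermajority requirement can protect a policy in
many dimensions, and so can the presence of one large party in a legislature.
Unless someone has a veto, though, every rule eventually fails. There is an
\emph{instability dimension,} at and beyond which the core is empty for
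generic smooth preferences. How does this dimension depend on the rule? Can
it be read off from the distribution of votes? How large must a party be in
order to hold the center of a policy space with three dimensions, or ten?

McKelvey and Schofield (1986) proposed bounds on the instability dimension.
Banks (1995) found an error in their argument and derived valid bounds. Saari
(1997) then obtained the sharp value for rules under which every voter has
one vote. Parliaments of disciplined parties, meetings of shareholders, and
international councils do not vote in that way. Their members have unequal
weights, and for such rules the problem has to my knowledge remained open.
Comparison with equal-weight rules can leave a gap between the upper and
lower bounds that is proportional to the number of voters.

My purpose is to close that gap, for all weighted rules, to within an
absolute constant. I define an integer $\kappa$ by an explicit condition on
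the weights and the quota. The main result (theorem \ref{thm:main}) is that
the core is nonempty on an open set of preference profiles in every dimension
up to $\kappa$, and is generically empty in every dimension from $\kappa+10$
on. In the two cases that are most often applied, weighted majority rule and
Euclidean preferences, a simpler formula leaves at most one dimension in doubt
(theorem \ref{thm:prelim}). Under weighted majority rule, for instance, a
robust core in $k$ dimensions requires the largest party to have at least as
many votes as the next $k-1$ parties together, and is possible if it has at
least as many as the next $k$. Some residual error is unavoidable in any
formula that can be evaluated in polynomial time, unless
$\mathrm{P}=\mathrm{NP}$ (theorem \ref{thm:hard}). I do not claim that nine
is the least possible error for general quotas.

\section{The setting of the voting problem}

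There are voters $1,\dots,n$ with weights $w_1\ge\dots\ge w_n>0$. Put $w_i=0$
for $i>n$. The weight of a coalition $C$ is $w(C)$, and the total weight is
$W$. Intervals such as $[i,j]$ and $(i,j]$ will always be sets of voters, and
$w[i,j]$ is the weight of $[i,j]$. A coalition \emph{wins} if its weight
exceeds a quota $q$, where $W/2\le q<W$. It \emph{blocks} if its complement
does not win, that is, if its weight is at least $t=W-q$. \emph{Majority
rule} is the case $t=W/2$. Throughout the paper I assume that nobody has a
veto:\footnote{The favorite policy of a voter with a veto is in the core,
whatever the dimension.}
\begin{equation}\label{eq:noveto}
w_1<t.
\end{equation}

Policies are points of $\R^k$, where $k\ge1$. A \emph{profile} is a smooth
map $u=(u_1,\dots,u_n):\R^k\to\R^n$, and the space of profiles has the
Whitney $C^\infty$ topology. A policy $x$ is in the \emph{core} if there is
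no $x'$ for which $\{i: u_i(x')>u_i(x)\}$ wins. A profile is \emph{Euclidean}
if $u_i(x)=-\frac12\|x-x_i\|^2$ for some \emph{ideal points} $x_i$. These are
in \emph{general position} if any $k+1$ or fewer of them are affinely
independent.

Call the rule \emph{stable} in dimension $k$ if the core is nonempty on a
nonempty open set of profiles. Call it \emph{unstable} if the core is empty
on an open dense set. The \emph{instability dimension} $d^*$ is the least $d$
such that the rule is unstable in every dimension $k\ge d$.

Let $G$ be a matrix with rows $g_1,\dots,g_n\in\R^k$. Call $G$
\emph{balanced} if
\begin{equation}\label{eq:balanced}
\text{for every } v\in\R^k, \quad \{i: g_i\cdot v\le0\} \text{ blocks.}
\end{equation}
If $x$ is in the core, then the matrix $Du(x)$ of utility gradients is
balanced, because a short step in direction $v$ benefits everyone with
$g_i\cdot v>0$. The converse holds when utilities are concave, because
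$u_i(x')>u_i(x)$ then implies $g_i\cdot(x'-x)>0$.

Two integers will be compared with $d^*$. The first, $\gamma$, is the largest
$k$ for which
\begin{equation}\label{eq:gamma}
w_1+w_{k+2}+w_{k+4}+w_{k+6}+\cdots\ \ge\ t.
\end{equation}
The odd-numbered voters have at least half of the total weight, so they
block. From this and \eqref{eq:noveto}, $1\le\gamma\le n-2$.

To define the second integer, call a coalition $S=\{s_1<\dots<s_p\}$
\emph{spaced} if $s_{a+1}\ge s_a+2$ for all $a<p$. Writing $y^+$ for
$\max\{y,0\}$, put
\begin{equation}\label{eq:Phi}
\Phi_k(S)=2\sum_{a=2}^{p}(k+2a-1-s_a)^+-(s_1-1)
\end{equation}
and
\begin{equation}\label{eq:kappa}
\kappa=\max\{k:\ \Phi_k(S)\le0 \text{ for some spaced blocking coalition } S\}.
\end{equation}
Note that $\Phi_k(S)$ is nondecreasing in $k$, and that
\begin{equation}\label{eq:step}
\text{if } \Phi_k(S)>0, \text{ then } \Phi_{k+1}(S)\ge\Phi_k(S)+2.
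\end{equation}
The odd-numbered voters show that $\kappa\ge0$. Every blocking coalition has
at least two members, so $\kappa\le3(n-3)/2$. For rational weights and quota,
$\kappa$ can be computed in polynomial time.\footnote{For each $k$ and $s_1$,
a heaviest spaced coalition with $\Phi_k\le0$ is found by dynamic
programming. The state consists of $a$, of $s_a$, and of the part of the
allowance $s_1-1$ that has been spent. Each is an integer between $0$ and
$n$.} It will be proved that $\kappa+1\le d^*\le\kappa+10$.

\section{Equal and unequal weights contrasted}\label{sec:contrast}

Suppose first that each voter has one vote and that $Q$ votes are needed to
win, where $n/2<Q<n$. Then
\[
\gamma=2Q-n \quad\text{and}\quad
\kappa=\gamma-1+\left\lfloor\frac{\gamma-1}{2(n-Q)}\right\rfloor .
\]
In the present notation, Saari's (1997) theorem says that the largest
dimension in which such a rule is stable is $\max\{\gamma,\kappa\}$. The two
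numbers describe two kinds of core point. The first kind is the ideal point
of a voter. The second kind is a policy at which all of the gradients lie in
a subspace of dimension $\gamma-1$. Linear dependence of this sort can be
robust, since the $k$ coordinates of the policy can be adjusted to solve as
many as $k$ equations. The accounting of such equations, on which the
analyses of Banks and Saari rest, will also be used here.

With unequal weights there are further possibilities. Let there be $L\ge3$
large voters of weight $L$ and $L$ small voters of weight $1$, and let
$t=L+1$. A coalition blocks if and only if it contains a large voter and
someone else. Since any two large voters block, Saari's theorem gives
stability up to about $3L/2$ dimensions. Since no single voter blocks, it
gives instability beyond about $3L$ dimensions. Also $\gamma=2L-2$. None of
these is the right answer. The maximum in \eqref{eq:kappa} is attained by
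$S=\{L,2L\}$, and it is
\[
\kappa=\lfloor(5L-7)/2\rfloor .
\]
At the core point to be constructed for this rule, the gradients of the large
voters span $L-1$ dimensions, while those of all voters span $2L-3$. In
general a whole nested sequence of subspaces will be involved. The difficult
part of the analysis is to show that no other pattern of dependence can do
appreciably better than a nested one.

\section{Linear dependence among voters' gradients}\label{sec:dependence}

Fix $k$. Let $m$ be whichever of $n$ and $n+1$ is odd, and let $N=k+m$. It is
convenient to add \emph{dummy} voters $n+1,\dots,N$ of weight zero.
Definition \eqref{eq:balanced} applies unchanged to $N\times k$ matrices.
Call such a matrix $G$ \emph{regular} if it has rank $k$ and if, for every
invertible $k\times k$ matrix $V$, at most $k^2$ entries of $GV$ are zero.

\begin{lemma}\label{lem:generic}
If no regular matrix is balanced, then the rule is unstable in dimension $k$.
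\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $N\times k$ matrices $G$ such that $GV$ has more
than $k^2$ zeros for some invertible $V$. The columns of $V$ may be taken to
be unit vectors. For each choice of $k^2+1$ positions, the pairs $(V,G)$ for
which $GV$ vanishes in those positions form a semialgebraic set of dimension
$k(k-1)+Nk-(k^2+1)$. Hence $\Sigma$ is semialgebraic, with codimension at
least $k+1$.\footnote{For the facts about semialgebraic sets used here, see
Bochnak, Coste, and Roy (1998, chapter 2). For the Whitney topology and
Thom's transversality theorem, see Golubitsky and Guillemin (1973, chapter
II).}

The set $\mathcal B$ of balanced $n\times k$ matrices is closed and
semialgebraic. Append to a member of $\mathcal B$ any $(N-n)\times k$ matrix
of rank $k$. The result is balanced and has rank $k$, so by hypothesis it
lies in $\Sigma$. The matrices that may be appended form a nonempty open set,
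since $N-n\ge k$. Thus $\mathcal B$ is a finite union of smooth submanifolds
of codimension greater than $k$. By Thom's transversality theorem, the
profiles such that $Du(x)\notin\mathcal B$ for all $x$ are dense. They form
an open set because $\mathcal B$ is closed, and each has an empty core.
\end{proof}

For the rest of this section, $G$ is an $N\times k$ matrix of rank $k$. The
span and the rank of a set $Z$ of voters are those of $\{g_i:i\in Z\}$. Its
\emph{nullity} $\nu(Z)$ is $|Z|$ minus its rank. Voter $i$ is \emph{basic} if
$g_i$ is outside the span of $[1,i-1]$, and is \emph{redundant} otherwise.
Let $B$ be the set of the $k$ basic voters, and let $J=\{j_1<\dots<j_m\}$ be
the set of redundant voters. Put $\mu(i)=|J\cap[1,i]|$. For $b\in B$, define
\begin{equation}\label{eq:eps}
\eps(b)=\max\{\nu(Z):\ Z\supseteq[1,b-1] \text{ and } g_b \text{ is outside
the span of } Z\}.
\end{equation}
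Taking $Z=[1,b-1]$ shows that $\eps(b)\ge\mu(b)$. For $j\in J$, put
$\eps(j)=0$.

\begin{lemma}\label{lem:budget}
If $G$ is regular, then $\sum_{b\in B}\eps(b)\le k$.
\end{lemma}

\begin{proof}
For $b\in B$, let $Z_b$ attain the maximum in \eqref{eq:eps}. Adjoin voters
to $Z_b$, each of whom raises its rank and leaves $g_b$ outside its span,
until the rank is $k-1$. The nullity is unchanged, so now
$|Z_b|=k-1+\eps(b)$. Let $v_b\ne0$ be orthogonal to the span of $Z_b$. The
matrix $(g_{b'}\cdot v_b)_{b',b\in B}$ is triangular with nonzero diagonal,
so the $v_b$ are the columns of an invertible matrix. By regularity,
$k(k-1)+\sum_b\eps(b)\le k^2$.
\end{proof}

For a direction $v$, let $O(v)=\{i:g_i\cdot v<0\}$ be the set of its
\emph{opponents,} and let $Z(v)=\{i:g_i\cdot v=0\}$. Nullity matters because
indifferent voters whose gradients are independent can all be won over.

\begin{lemma}\label{lem:finish}
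Let $G$ be balanced. If $\nu(Z(v))=0$, then $O(v)$ blocks. If $j\in Z(v)$ and
$\nu(Z(v)\setminus\{j\})=0$, then $O(v)\cup\{j\}$ blocks.
\end{lemma}

\begin{proof}
Choose $v'$ such that $g_i\cdot v'=1$ for all $i$ in $Z(v)$, or in
$Z(v)\setminus\{j\}$ respectively. Apply \eqref{eq:balanced} to $v+\delta v'$
for small $\delta>0$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $G$ is balanced, $b\in B$, and $\eps(b)=0$, then $\{b\}\cup J$ contains
two disjoint blocking coalitions.
\end{lemma}

\begin{proof}
Choose $v$ such that $g_b\cdot v=1$ and $g_{b'}\cdot v=0$ for every other
basic $b'$. Then $Z(v)$ contains $[1,b-1]$ and its span omits $g_b$, so
$\nu(Z(v))=0$. By lemma \ref{lem:finish}, both $O(v)$ and $O(-v)$ block.
\end{proof}

\begin{lemma}\label{lem:one}
Suppose that $G$ is balanced and that $\eps(b)\le1$ for all $b\in B$. Then
either
\begin{itemize}
\item[(i)] $w[k,N]+w_{k+1}\ge2t$, or
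\item[(ii)] $[k+1,N]$ contains two disjoint coalitions, each of weight at
least $t-w_1$.
\end{itemize}
In either case,
\begin{equation}\label{eq:necessary}
t\ \le\ w_1+\tfrac12\,w[k+1,N]\ \le\ w_1+w_{k+1}+w_{k+3}+\cdots.
\end{equation}
\end{lemma}

\begin{proof}
The last basic voter $b$ satisfies $b=k+\mu(b)$, so $b$ is $k$ or $k+1$. Let
$v\neq0$ be orthogonal to the span of $[1,b-1]$. Then $g_b\cdot v\ne0$, and
$Z(v)$ has rank $k-1$ and nullity at most $1$.

If $b=k+1$, then $Z(v)=[1,k]$. By lemma \ref{lem:finish}, $O(v)$ and $O(-v)$
satisfy (ii). If $b=k$, then $Z(v)$ is either $[1,k-1]$ or
$[1,k-1]\cup\{j\}$ for some $j>k$. Applying lemma \ref{lem:finish} to $v$ and
$-v$ and adding gives $w[k,N]\ge2t$ or $w[k,N]+w_j\ge2t$ respectively, so (i)
holds. Finally, \eqref{eq:necessary} follows because weights are
nonincreasing.
\end{proof}

\section{Majority rule and Euclidean preferences: a preliminary result}

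The lemmas just proved are enough to treat the two special cases mentioned in
the introduction. For these it suffices to construct a core point at the ideal
point of the largest voter. Consider the following condition on vectors
$g_2,\dots,g_n\in\R^k$:
\begin{equation}\label{eq:surround}
\text{for every } v\ne0,\quad w(\{i\ge2: g_i\cdot v<0\})\ge t-w_1 .
\end{equation}

\begin{lemma}\label{lem:bliss}
If some vectors satisfy \eqref{eq:surround}, then the rule is stable in
dimension $k$. Moreover, the core of a Euclidean profile is nonempty on a
nonempty open set of ideal points.
\end{lemma}

\begin{proof}
By compactness of the unit sphere, \eqref{eq:surround} survives small changes
in the vectors. Take the Euclidean profile with $x_1=0$ and $x_i=g_i$ for
$i\ge2$. After a small perturbation of either the profile or the ideal
points, utilities are concave and $u_1$ has a maximizer near $0$. There voter
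$1$ has gradient zero, and the other gradients satisfy \eqref{eq:surround}.
The gradient matrix is therefore balanced.
\end{proof}

The next lemma is Gale's (1956) theorem on points in hemispheres, in its
moment-curve form, applied to all initial segments of the electorate at once.

\begin{lemma}\label{lem:gale}
If \eqref{eq:gamma} holds, then the vectors $g_i=(-1)^i(1,i,\dots,i^{k-1})$
satisfy \eqref{eq:surround}.
\end{lemma}

\begin{proof}
For $v\ne0$, write $g_i\cdot v=(-1)^if(i)$, where $f$ is a nonzero polynomial
of degree less than $k$. It suffices to show that $[2,k+2a]$ contains at
least $a$ opponents of $v$ whenever $a\ge1$ and $k+2a\le n$. Suppose that the
set $C$ of these opponents has fewer members, and let
$P(i)=\prod_{c\in C}(i-c)^2$. Then $fP$ has degree less than $k+2a-2$, so its
finite difference of that order vanishes:
\[
\sum_{i=2}^{k+2a}\binom{k+2a-2}{i-2}(-1)^if(i)P(i)=0 .
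\]
Every term is nonnegative. Hence $f$ vanishes on $[2,k+2a]\setminus C$, which
has more than $k$ points. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:majority}
Under majority rule, if $k\ge2$ and $G$ is regular and balanced, then
$\eps(b)=1$ for every $b\in B$.
\end{lemma}

\begin{proof}
By lemma \ref{lem:budget}, it is enough to exclude $\eps(b)=0$. In that case
the two coalitions of lemma \ref{lem:zero} would each have weight $W/2$.
Together they would contain every voter of positive weight, and by
\eqref{eq:noveto} each would contain at least two. So at most one voter of
positive weight would be basic, and at least three would be redundant. At
least $k-1$ basic voters would then be dummies, each with $\eps\ge\mu\ge3$.
Since $3(k-1)>k$, this contradicts lemma \ref{lem:budget}.
\end{proof}

\begin{theorem}\label{thm:prelim}
For Euclidean preferences, and for majority rule, $\gamma$ determines the
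critical dimension to within one. Specifically:
\begin{itemize}
\item[(a)] If $k\le\gamma$, then the rule is stable, and the core of a
Euclidean profile is nonempty on a nonempty open set of ideal points.
\item[(b)] If $k\ge\gamma+2$, then every Euclidean profile with ideal points
in general position has an empty core.
\item[(c)] Under majority rule, $\gamma+1\le d^*\le\gamma+2$. Furthermore, the
rule is stable in dimension $k\ge2$ if $w_1\ge w_2+\dots+w_{k+1}$, and is
unstable if $w_1<w_2+\dots+w_k$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemmas \ref{lem:bliss} and \ref{lem:gale} give (a). For the other parts, note
that \eqref{eq:necessary} implies $k-1\le\gamma$.

In (b), suppose that $x$ is in the core. Give the dummies ideal points so
that general position is maintained, and put $g_i=x_i-x$. The resulting
matrix is balanced and has rank $k$. A set of voters of rank $\rho<k$ has its
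ideal points in an affine subspace of dimension $\rho$, so it has at most
$\rho+1$ members. Thus $\eps(b)\le1$ for all $b$, and lemma \ref{lem:one}
gives $k\le\gamma+1$.

In (c), suppose that the rule is not unstable in a dimension $k\ge2$. By
lemmas \ref{lem:generic}, \ref{lem:majority}, and \ref{lem:one},
\eqref{eq:necessary} holds. Hence $k\le\gamma+1$. With $t=W/2$, the first
inequality of \eqref{eq:necessary} says that $w_1\ge w_2+\dots+w_k$.
Conversely, if $w_1\ge w_2+\dots+w_{k+1}$, then $w_1\ge\frac12w[1,k+1]$.
Since $w_{k+2}+w_{k+4}+\cdots\ge\frac12w[k+2,n]$, \eqref{eq:gamma} holds.
\end{proof}

\section{Intractability}

Robust cores at the ideal point of a dominant party were studied by Schofield
(1986, 1995), with emphasis on two policy dimensions, and the gradient
conditions for an arbitrary rule were given by McKelvey and Schofield (1987).
Theorem \ref{thm:prelim} supplies a criterion in terms of the weights for
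every dimension, but it leaves one dimension undecided. I show now that there
is a reason for this. Nothing in the later sections depends on the argument.

\begin{theorem}\label{thm:hard}
To compute the instability dimension is NP-hard. This is so even for majority
rules, with integer weights written in binary, whose instability dimension is
known to be either $2$ or $3$.
\end{theorem}

\begin{proof}
Let $a_1\ge\dots\ge a_r$ be positive integers with sum $A$, where $r\ge2$. It
is NP-complete to decide whether they can be partitioned into two groups with
equal sums (Karp 1972). Consider majority rule with weights
$A,A,a_1,\dots,a_r$. Here $t=3A/2$ and $t-w_1=A/2$. By theorem
\ref{thm:prelim}, the rule is stable in dimension $1$ and unstable in every
dimension $k\ge3$. Now let $k=2$.

If a partition exists, take three unit vectors at angles of $120^\circ$. Give
one to voter $2$, one to all members of the first group, and one to all
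members of the second. Every $v\ne0$ has negative inner product with one of
the three, so \eqref{eq:surround} holds and $d^*=3$.

If no partition exists, then alternative (ii) of lemma \ref{lem:one} fails.
So does (i), because $2A+a_1<3A$. By lemmas \ref{lem:majority} and
\ref{lem:generic}, $d^*=2$.
\end{proof}

\section{Construction of a stable core}

I return to arbitrary quotas. This section shows that the rule is stable when
$k\le\kappa$. Dummy voters play no part in it.

Let $S=\{s_1<\dots<s_p\}$ be a spaced blocking coalition. Put $r=2p-1$, and
let $h_1<\dots<h_r$ be the sequence
\[
s_1,\ \ s_2-1,\ s_2,\ \ s_3-1,\ s_3,\ \ \dots,\ \ s_p-1,\ s_p .
\]
Let $\mathcal A$ be the vector space of $r\times n$ matrices $A$ such that
$A_{li}=0$ whenever $i>h_l$. The equation $AG=0$ imposes, for each $l$, a
linear relation on the gradients of the $h_l$ largest voters. Define
$A^0\in\mathcal A$ by $A^0_{li}=\binom{h_l}{i}$.

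I use the following result of Gessel and Viennot (1985). For strictly
increasing sequences of nonnegative integers $h_1,\dots,h_l$ and
$i_1,\dots,i_l$, the determinant of the matrix with entries
$\binom{h_c}{i_{c'}}$ is positive if $i_c\le h_c$ for every $c$. The passage
from signs of minors to signs of vectors in the next proof follows Gantmacher
and Krein (2002).

\begin{lemma}\label{lem:positive}
There is a neighborhood $\mathcal U$ of $A^0$ in $\mathcal A$ such that, if
$A\in\mathcal U$ and $AG=0$, then $G$ is balanced.
\end{lemma}

\begin{proof}
Consider the minor of $A\in\mathcal A$ on its first $l$ rows and on columns
$i_1<\dots<i_l$. If $i_c>h_c$ for some $c$, then the first $c$ rows vanish on
the last $l-c+1$ of these columns, so the minor is zero. Otherwise it is
positive at $A^0$. Choose $\mathcal U$ so that all minors of the latter kind
stay positive.

Let $A\in\mathcal U$ and $AG=0$. Fix $v$, put $y=Gv$, and let
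$d_1<d_2<\cdots$ be the voters with $y_i\le0$. It suffices to show, for each
$a\le p$, that $d_a$ exists and $d_a\le s_a$, since these voters then weigh
at least as much as $S$. Suppose that $a$ is the first index for which this
fails. Then $y$ is positive on $[1,s_a]\setminus\{d_1,\dots,d_{a-1}\}$.

For $c<a$, define $f_c$ by $f_1=d_1$ and $f_c=\max\{d_c,f_{c-1}+2\}$. Let $E$
be the union of the disjoint pairs $\{f_c,f_c+1\}$. By induction on $c$, the
set $E$ contains $[d_c,f_c+1]$, and $f_c\le s_c=h_{2c-1}$. Consequently also
$f_c+1\le s_{c+1}-1=h_{2c}$.

Let $\zeta_i$ be the determinant formed from the first $2a-1$ rows of $A$,
using the columns of $E$ in increasing order followed by column $i$. The
vector $\zeta$ is a linear combination of those rows. So $\zeta\cdot y=0$,
and $\zeta_i=0$ for $i>s_a$. Clearly $\zeta$ vanishes on $E$. If $i\notin E$,
then an even number of members of $E$ exceed $i$, so $\zeta_i\ge0$. Finally,
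$\zeta_{s_a}>0$ by the choice of $\mathcal U$. These facts imply
$\zeta\cdot y>0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:stable}
If $S$ is a spaced blocking coalition and $\Phi_k(S)\le0$, then the rule is
stable in dimension $k$. The open set of profiles can be taken to be a
neighborhood of a profile of strictly concave quadratic utilities.
\end{lemma}

\begin{proof}
Replace each $s_a$ by $\min\{s_a,k+2a-1\}$. The coalition is still spaced and
still blocks. The sum in \eqref{eq:Phi} is unchanged, and it is zero if $s_1$
has changed. So $\Phi_k(S)\le0$ still holds. Now the numbers $c_l=k+l-h_l$
lie between $0$ and $k$, and
\begin{equation}\label{eq:codim}
c_1+\dots+c_r=k+\Phi_k(S)\le k .
\end{equation}

Define $G^0$ as follows. The $k-c_r$ voters in
$[1,h_r]\setminus\{h_1,\dots,h_r\}$ receive the standard basis vectors
$e_1,e_2,\dots$ in order. Voters after $h_r$ receive arbitrary vectors. Since
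$A^0_{l,h_l}=1$, the remaining rows are determined recursively by $A^0G^0=0$.
The span of $[1,h_l]$ is that of $e_1,\dots,e_{k-c_l}$.

Let $u_i(x)=g^0_i\cdot x+\frac12x\cdot H_ix$, with $H_i$ symmetric, and define
$F:\mathcal A\times\R^k\to\R^{r\times k}$ by $F(A,x)=A\,Du(x)$. Then
$F(A^0,0)=0$. Row $l$ of the derivative at that point, in the direction
$(\dot A,\dot x)$, is
\[
\sum_{i\le h_l}\dot A_{li}\,g_i^0+K_l\dot x,
\qquad\text{where } K_l=\sum_iA^0_{li}H_i .
\]
The first $k-c_l$ coordinates of each row can be set freely by the choice of
$\dot A$. Hence the derivative is surjective provided that
\begin{equation}\label{eq:independent}
\text{the last $c_l$ rows of $K_l$, for $l=1,\dots,r$, are jointly
independent.}
\end{equation}

Some symmetric matrices $K_l$ satisfy \eqref{eq:independent}. Indeed, by
\eqref{eq:codim} a generic $(\sum_l c_l)\times k$ matrix has independent rows.
Cut it into blocks of $c_1,\dots,c_r$ rows. Generically the last $c_l$ columns
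of block $l$ form an invertible matrix, which row operations within the block
turn into the identity. The block is then the bottom part of a symmetric
$k\times k$ matrix. Since $A^0$ has rank $r$, these $K_l$ arise from some
symmetric $H_i$. Thus \eqref{eq:independent} fails only on a proper algebraic
subset of the tuples $(H_1,\dots,H_n)$, and it can be satisfied with every
$H_i$ negative definite.

Choose an affine subspace through $(A^0,0)$ on which the derivative of $F$ is
bijective. On a small closed ball in this subspace, centered at $(A^0,0)$ and
contained in $\mathcal U\times\R^k$, the map $F$ has degree $\pm1$ at $0$.
Therefore, for every profile $\tilde u$ close enough to $u$, the equation
$A\,D\tilde u(x)=0$ has a solution in the ball. By lemma \ref{lem:positive},
$D\tilde u(x)$ is balanced. Profiles close to $u$ are concave, so $x$ is in
the core.
\end{proof}

\section{Division of the opposition}

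It remains to show that a regular balanced matrix yields a spaced blocking
coalition for which $\Phi$ is small. The notation of section
\ref{sec:dependence}, including the dummies, is in force again. Definition
\eqref{eq:Phi} applies to spaced subsets of $[1,N]$. Deleting the dummies from
a spaced blocking coalition does not raise $\Phi_k$, so their presence does
not affect $\kappa$.

In lemma \ref{lem:zero}, opposition was halved by choosing between a direction
and its opposite. Now it has to be halved in several groups of voters
simultaneously. The method is related to the use of antipodal maps in
nonembeddability theorems for joins (Gr\"unbaum 1969; see Matou\v sek 2003).
For a set $T$ of $2a+2$ voters, where $a\ge1$, let $T^\circ$ consist of the
$a$ members in positions $1,3,\dots,2a-1$ when $T$ is listed in increasing
order.

\begin{lemma}\label{lem:borsuk}
Let $T_1,\dots,T_h$ be disjoint sets of voters, each of even size at least
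four. Let $Y$ be a subspace of $\R^{T_1\cup\dots\cup T_h}$ of dimension at
least $2h$. Then there is a nonzero $y\in Y$ such that
$w(\{i\in T_l:y_i<0\})\le w(T_l^\circ)$ for every $l$.
\end{lemma}

\begin{proof}
First consider one such set $T$, with weights
$\omega_1\ge\dots\ge\omega_{2a+2}$. Put $\omega_i'=(\omega_i-\omega_{2a})^+$.
Call $C\subseteq T$ \emph{large} if $\omega'(C)>\omega'(T\setminus C)$, or if
these are equal and $C$ contains the first member of $T$. Supersets of large
sets are large, and exactly one of $C$ and $T\setminus C$ is large. For
$y\in\R^T$, define
\[
\alpha(y)=\max_{C\text{ large}}\ \min_{i\in C}y_i .
\]
This function is continuous, and its value is a coordinate of $y$. It is odd,
because $\alpha(y)\ge c$ if and only if $\{i:y_i<c\}$ is not large, which holds
if and only if $\alpha(-y)\le-c$. Let $\beta(y)$ be the sum of the $(a+1)$st
and $(a+2)$nd smallest coordinates of $y$. This function is also continuous
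and odd.

Suppose that $\alpha(y)=0$ and $\beta(y)\ge0$, and let $C=\{i:y_i<0\}$. If
$|C|>a$, then the $(a+1)$st smallest coordinate would be negative and the
$(a+2)$nd positive. No coordinate would be zero, contrary to $\alpha(y)=0$. So
$|C|\le a$. Also $C$ is not large. Therefore
\begin{equation}\label{eq:half}
w(C)\ \le\ a\,\omega_{2a}+\tfrac12\,\omega'(T)
\ =\ \tfrac12(\omega_1+\dots+\omega_{2a})\ \le\ w(T^\circ).
\end{equation}

Now let $\alpha_l$ and $\beta_l$ be these functions for $T_l$. The map
\[
(\alpha_1,\dots,\alpha_h,\ \beta_1-\beta_2,\dots,\beta_{h-1}-\beta_h)
\]
from the unit sphere of $Y$ to $\R^{2h-1}$ is continuous and odd. By the
Borsuk--Ulam theorem it vanishes at some $y$. The numbers $\beta_l(y)$ are
equal, so they are all nonnegative once $y$ has been replaced by $-y$ if
necessary. Apply \eqref{eq:half}.
\end{proof}

Call $T_1,\dots,T_e$ a \emph{ladder} for $G$ if each member of $T_l$ precedes
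each member of $T_{l+1}$, and if there are even integers
$0=R_0<R_1<\dots<R_e=m+1$ such that
\begin{equation}\label{eq:ladder}
|T_l|=R_l-R_{l-1}+2 \quad\text{and}\quad \eps(i)\le R_{l-1}
\text{ for all } i\in T_l .
\end{equation}

\begin{lemma}\label{lem:ladder}
If $G$ is a balanced matrix of rank $k$ with a ladder $T_1,\dots,T_e$, then
$T_1^\circ\cup\dots\cup T_e^\circ$ is a spaced blocking coalition.
\end{lemma}

\begin{proof}
The coalition is evidently spaced. Say that a direction $v$ \emph{reaches}
$h\in\{0,\dots,e\}$ if
\[
\nu(Z(v))\le R_h,\qquad w(O(v))\le\sum_{l>h}w(T_l^\circ),
\]
and, in case $h>0$, $Z(v)\supseteq[1,\max T_h]$. The zero direction reaches
$e$, since $\nu([1,N])=m$. If some direction reaches $0$, then lemma
\ref{lem:finish} completes the proof. So it is enough to show that, if $v$
reaches $h>0$, then some direction reaches a smaller index.

Put $Z=Z(v)$ and $T=T_1\cup\dots\cup T_h$. The vectors
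$(g_i\cdot v')_{i\in Z}$, for $v'\in\R^k$, form a subspace of codimension
$\nu(Z)$ in $\R^Z$. Those that vanish outside $T$ form a space of dimension at
least $|T|-R_h=2h$. Choose $y$ in this space by lemma \ref{lem:borsuk}, and
let $v'$ generate it. Let $b$ be the first voter with $y_b\ne0$, and let $T_l$
be the set that contains $b$.

For small $\delta>0$, put $v''=v+\delta v'$. Voters outside $Z$ have the same
signs as before, and $Z(v'')=\{i\in Z:y_i=0\}$. This set contains $[1,b-1]$.
Its span is orthogonal to $v'$, and so omits $g_b$. Hence $b$ is basic and
$\nu(Z(v''))\le\eps(b)\le R_{l-1}$. The new opponents belong to
$T_l\cup\dots\cup T_h$, and their weight is at most
$w(T_l^\circ)+\dots+w(T_h^\circ)$. Thus $v''$ reaches $l-1$.
\end{proof}

\section{Determination of the instability dimension}

Let $G$ be regular and balanced, and let $z$ be the number of basic voters
with $\eps(b)=0$. Lemma \ref{lem:budget} can be restated as
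\begin{equation}\label{eq:budget}
\sum_{b\in B}(\eps(b)-1)^+\le z .
\end{equation}
Put $M=\sum_{b\in B}\lfloor\mu(b)/2\rfloor$. Since
$\lfloor\mu(b)/2\rfloor\le(\eps(b)-1)^+$, it follows that $M\le z$. Two spaced
blocking coalitions will be constructed. One is adequate when $M$ is small,
and the other when $M$ is large.

\begin{lemma}\label{lem:first}
If $z\ge1$, then some spaced blocking coalition $S'$ satisfies
$\Phi_{k-1}(S')\le2M-z+1$.
\end{lemma}

\begin{proof}
Let $b_0$ be the last basic voter with $\eps(b_0)=0$. Then $z\le b_0<j_1$. The
spaced coalition $S'=\{b_0,j_2,j_4,\dots,j_{m-1}\}$ has at least half of the
weight of $\{b_0\}\cup J$, so it blocks by lemma \ref{lem:zero}. The number of
basic voters after $j_l$ is $k+l-j_l$. Hence, for $a\ge2$,
\[
(k-1)+2a-1-j_{2a-2}=|\{b\in B:\mu(b)\ge2a-2\}| .
\]
These numbers sum to $M$.
\end{proof}

The second coalition comes from a ladder, which is built backward from the
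last voter. A \emph{stage} of the construction is a pair $(\ell,R)$, with $R$
even, such that
\begin{equation}\label{eq:stage}
R\le\mu(\ell)+2 .
\end{equation}
The initial stage is $(N,m+1)$. At a stage with $R>0$, call a pair $(f,R')$
\emph{admissible} if $1\le f\le\ell$, if $R'$ is even with $0\le R'<R$, and if
\begin{equation}\label{eq:admissible}
R'\le\mu(f-1)+2 \quad\text{and}\quad
|\{i\in[f,\ell]:\eps(i)\le R'\}|\ \ge\ R-R'+2 .
\end{equation}
Choose an admissible pair with $f$ as large as possible. Record the set
$T=\{i\in[f,\ell]:\eps(i)\le R'\}$, and pass to the stage $(f-1,R')$. Stop
when $R=0$.

The set $T$ has exactly $R-R'+2$ members, for otherwise $(f+1,R')$ would be
admissible. It contains every redundant voter in $[f,\ell]$, because those
voters have $\eps=0$.

\begin{lemma}\label{lem:build}
At every stage $(\ell,R)$ with $R>0$, at most two basic voters $b>\ell$ have
$\eps(b)\le R-2$. If $z\ge6$, then the construction continues until $R=0$, and
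the recorded sets in reverse order form a ladder.
\end{lemma}

\begin{proof}
The first assertion is trivial at the initial stage. Otherwise let
$(\bar\ell,\bar R)$ be the preceding stage, and let $\bar T$ be the set
recorded there. If $b$ is a voter of the kind described, then
$\mu(\ell)\le\mu(b)\le R-2\le\mu(\ell)$, so equality holds throughout. Since
$\mu(\bar\ell)\ge\bar R-2\ge R$, it follows that $b<\bar\ell$, and hence that
$b\in\bar T$. But $\bar T$ has $\bar R-R+2$ members, of whom
$\mu(\bar\ell)-\mu(\ell)\ge\bar R-R$ are redundant. This proves the first
assertion.

If $z\ge6$, it follows that $[1,\ell]$ contains at least four basic voters
with $\eps=0$. By \eqref{eq:stage} it also contains at least $R-2$ redundant
voters. So $(1,0)$ is admissible, and the construction can proceed. The
recorded sets satisfy \eqref{eq:ladder} by their definition.
\end{proof}

\begin{lemma}\label{lem:second}
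If $z\ge6$, then some spaced blocking coalition $S''$ satisfies
$\Phi_{k-9}(S'')\le z-2M+6$.
\end{lemma}

\begin{proof}
Let $S''=\{s_1<\dots<s_p\}$ be the coalition that lemma \ref{lem:ladder}
obtains from the ladder of lemma \ref{lem:build}. For a given $a$, let $T$ be
the set of the ladder that contains $s_a$. Suppose that it was recorded at
stage $(\ell,R)$, by the choice of $(f,R')$. Then $R'<2a\le R$, and $s_a$ has
position $2a-R'-1$ in $T$. Exactly $R-2a+3$ members of $T$ follow $s_a$, and
they include all redundant voters in $(s_a,\ell]$. By \eqref{eq:stage},
\begin{equation}\label{eq:lag}
\mu(s_a)\ \ge\ \mu(\ell)-(R-2a+3)\ \ge\ 2a-5 .
\end{equation}

Consider first $a=1$, so that $R'=0$. A basic voter with $\eps=0$ precedes
every redundant voter. So if $(s_1,\ell]$ contains any basic voter with
$\eps=0$, then $\mu(\ell)\ge R-2$ of the $R+1$ members of $T$ that follow
$s_1$ are redundant. Hence $(s_1,\ell]$ contains at most three basic voters
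with $\eps=0$. By lemma \ref{lem:build}, at most two more come after $\ell$.
Therefore
\begin{equation}\label{eq:sone}
s_1\ge z-5 .
\end{equation}

Next consider $a\ge2$. Call a basic voter \emph{ordinary} if
$\eps(b)\le\mu(b)+1$, and \emph{exceptional} otherwise. Let $C_a$ consist of
the redundant voters after $s_a$, together with the ordinary voters $b>s_a$
such that $\eps(b)\le2a-2$. I claim that
\begin{equation}\label{eq:count}
|C_a|\le m-2a+10 .
\end{equation}
By \eqref{eq:stage} and lemma \ref{lem:build}, at most
$m-\mu(\ell)+2\le m-R+4$ members of $C_a$ come after $\ell$. So it is enough
to show that at most $R-2a+6$ lie in $(s_a,\ell]$. The maximality of $f$ has
the following consequence. If $s_a\le s\le\ell$, and $\rho$ is even with
$0\le\rho<R$ and $\rho\le\mu(s)+2$, then
\begin{equation}\label{eq:maximal}
|\{i\in(s,\ell]:\eps(i)\le\rho\}|\le R-\rho+1 .
\end{equation}

If $\mu(s_a)\ge2a-4$, then \eqref{eq:maximal} with $s=s_a$ and $\rho=2a-2$
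gives the bound $R-2a+3$. Otherwise $\mu(s_a)=2a-5$, by \eqref{eq:lag}. Let
$j$ be the first redundant voter after $s_a$. Then $j\le\ell$, since
$\mu(\ell)\ge2a-2$. By \eqref{eq:maximal} with $s=j$ and $\rho=2a-2$, at most
$R-2a+3$ members of $C_a$ lie in $(j,\ell]$. The members of $C_a$ strictly
between $s_a$ and $j$ are ordinary, so they have $\eps\le2a-4$. By
\eqref{eq:maximal} with $s=s_a$ and $\rho=2a-4$, at most $R-2a+5$ voters in
$(s_a,\ell]$ have $\eps\le2a-4$. Of these, $\mu(\ell)-\mu(s_a)\ge R-2a+3$ are
redundant. So at most two members of $C_a$ lie strictly between $s_a$ and $j$.
Counting $j$ itself, the total is at most $R-2a+6$. This proves
\eqref{eq:count}.

Let $P_a$ be the number of voters after $s_a$ who are not in $C_a$. Since
$N=k+m$, \eqref{eq:count} gives
\begin{equation}\label{eq:term}
k+2a-1-s_a\ =\ |C_a|+P_a-m+2a-1\ \le\ P_a+9 .
\end{equation}

It remains to bound $\sum_{a\ge2}P_a$. Only basic voters are counted in this
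sum. An ordinary voter $b$ is counted in $P_a$ only if $2a-1\le\eps(b)$, and
so for at most $(\lceil\eps(b)/2\rceil-1)^+$ values of $a\ge2$. By
\eqref{eq:lag}, an exceptional voter $b$ is counted only if $2a-5\le\mu(b)$,
and so for at most
$\lfloor(\mu(b)+3)/2\rfloor=\mu(b)+1-\lfloor\mu(b)/2\rfloor$ values. Now
$\mu(b)\le\eps(b)$ in the first case and $\mu(b)+2\le\eps(b)$ in the second.
In both cases, therefore, $b$ is counted at most
$(\eps(b)-1)^+-\lfloor\mu(b)/2\rfloor$ times. By \eqref{eq:budget},
$\sum_{a\ge2}P_a\le z-M$. Together with \eqref{eq:sone} and \eqref{eq:term},
this yields
\[
\Phi_{k-9}(S'')\ \le\ 2(z-M)-(z-6)\ =\ z-2M+6 . \qedhere
\]
\end{proof}

The two estimates can now be combined.

\begin{theorem}\label{thm:main}
The integer $\kappa$ determines the instability dimension of every weighted
voting rule without a veto, up to an absolute constant. Specifically, the rule
is stable in every dimension $k\le\kappa$ and unstable in every dimension
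$k\ge\kappa+10$. Hence
\[
\kappa+1\ \le\ d^*\ \le\ \kappa+10 .
\]
\end{theorem}

\begin{proof}
Stability follows from lemma \ref{lem:stable}. Let $k\ge\kappa+10$, so that
$\Phi_{k-9}(S)\ge1$ for every spaced blocking coalition $S$. By lemma
\ref{lem:generic}, it suffices to derive a contradiction from the existence of
a regular balanced matrix.

If $z=0$, then $\eps(b)=1$ for all $b\in B$, by lemma \ref{lem:budget}. By
\eqref{eq:necessary}, the spaced coalition $S=\{1,k+1,k+3,\dots\}\cap[1,N]$
blocks. But $\Phi_{k-9}(S)\le\Phi_{k-2}(S)=0$, a contradiction.

If $z\ge1$, then $\Phi_{k-1}(S')\ge17$ by \eqref{eq:step}, so $2M-z\ge16$ by
lemma \ref{lem:first}. Since $M\le z$, it follows that $z\ge16$. Lemma
\ref{lem:second} then gives $\Phi_{k-9}(S'')\le-10$, which is again a
contradiction.
\end{proof}

\section{Examples and conclusion}

Although the theorems allow some error in general, they often settle
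particular cases exactly. Consider a parliament of $101$ seats that uses
majority rule, with parties of sizes $41$, $15$, $15$, $12$, $10$, and $8$.
The first and fifth parties together block, so \eqref{eq:gamma} holds for
$k=3$. On the other hand, $41<15+15+12$. By theorem \ref{thm:prelim}, the
largest party can occupy a robust core position in three dimensions, and in
four or more dimensions the core is generically empty. The same theorem shows
that no parliament in which the second and third parties together outnumber
the first has a robust majority core in three dimensions.

High quotas behave differently. In the example of section \ref{sec:contrast},
Euclidean preferences sustain a robust core in $2L+O(1)$ dimensions, whereas
concave quadratic preferences sustain one in $5L/2+O(1)$ dimensions. Under
weighted majority rule, the restriction to Euclidean preferences can change
the answer by at most one. Under a supermajority rule it can change the answer
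by a fixed fraction of the size of the electorate. The restriction to concave
quadratic preferences is much less consequential. By lemma \ref{lem:stable}
and theorem \ref{thm:main}, to allow arbitrary smooth preferences never adds
more than nine dimensions.

These results have three limitations. They concern a policy space without
boundary. They concern rules with a single system of weights, which is used
essentially in lemmas \ref{lem:borsuk} and \ref{lem:first}, and so they do not
cover rules that require the assent of several chambers (on which see
Humphreys 2008). Finally, while theorem \ref{thm:hard} shows that the margin of
one for majority rule is the best obtainable in polynomial time unless
$\mathrm{P}=\mathrm{NP}$, I do not know how far the margin of nine for general
quotas can be reduced.

\section*{References}

\begingroup
\parindent=0pt \parskip=4pt
\newcommand{\entry}{\par\hangindent=36pt}

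\entry Banks, J.S., (1995), ``Singularity Theory and Core Existence in the
Spatial Model,'' \textsl{Journal of Mathematical Economics,} \textbf{24},
523--536.

\entry Bochnak, J., M. Coste, and M.-F. Roy, (1998), \textsl{Real Algebraic
Geometry,} Springer: Berlin, Germany.

\entry Gale, D., (1956), ``Neighboring Vertices on a Convex Polyhedron,'' in
\textsl{Linear Inequalities and Related Systems,} H.W. Kuhn and A.W. Tucker,
eds., Princeton University Press: Princeton, NJ.

\entry Gantmacher, F.R., and M.G. Krein, (2002), \textsl{Oscillation Matrices
and Kernels and Small Vibrations of Mechanical Systems,} revised edition, AMS
Chelsea: Providence, RI.

\entry Gessel, I., and G. Viennot, (1985), ``Binomial Determinants, Paths, and
Hook Length Formulae,'' \textsl{Advances in Mathematics,} \textbf{58},
300--321.

\entry Golubitsky, M., and V. Guillemin, (1973), \textsl{Stable Mappings and
Their Singularities,} Springer: New York, NY.

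\entry Gr\"unbaum, B., (1969), ``Imbeddings of Simplicial Complexes,''
\textsl{Commentarii Mathematici Helvetici,} \textbf{44}, 502--513.

\entry Humphreys, M., (2008), ``Existence of a Multicameral Core,''
\textsl{Social Choice and Welfare,} \textbf{31}, 503--520.

\entry Karp, R.M., (1972), ``Reducibility among Combinatorial Problems,'' in
\textsl{Complexity of Computer Computations,} R.E. Miller and J.W. Thatcher,
eds., Plenum: New York, NY.

\entry Matou\v sek, J., (2003), \textsl{Using the Borsuk--Ulam Theorem,}
Springer: Berlin, Germany.

\entry McKelvey, R.D., and N. Schofield, (1986), ``Structural Instability of
the Core,'' \textsl{Journal of Mathematical Economics,} \textbf{15}, 179--198.

\entry McKelvey, R.D., and N. Schofield, (1987), ``Generalized Symmetry
Conditions at a Core Point,'' \textsl{Econometrica,} \textbf{55}, 923--933.

\entry Plott, C.R., (1967), ``A Notion of Equilibrium and Its Possibility
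under Majority Rule,'' \textsl{American Economic Review,} \textbf{57},
787--806.

\entry Saari, D.G., (1997), ``The Generic Existence of a Core for $q$-Rules,''
\textsl{Economic Theory,} \textbf{9}, 219--260.

\entry Schofield, N., (1986), ``Existence of a `Structurally Stable'
Equilibrium for a Non-Collegial Voting Rule,'' \textsl{Public Choice,}
\textbf{51}, 267--284.

\entry Schofield, N., (1995), ``Coalition Politics: A Formal Model and
Empirical Analysis,'' \textsl{Journal of Theoretical Politics,} \textbf{7},
245--281.
\par
\endgroup

\end{document}
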